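\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,titlesec}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\itshape}
\titleformat{\section}{\centering\large\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.3em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Step}[1]{\smallbreak\noindent\textit{Step #1.}\ }

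\title{The second-order energy and the shape of large incompatible elastic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article is about inclusions of large volume $V$ which minimize the sum of interfacial and linearly elastic energy. If the misfit strain is incompatible, the minimal energy is linear in $V$ to leading order, and the proportions of the inclusion are decided by the next term. For data with a single nondegenerate \textit{habit plane}, we compute this term in every dimension $d$: it equals $\gamma V^{(2d-2)/(2d-1)}$, where $\gamma$ is the least energy of a stack of parallel plates. We then decide whether the optimal inclusion is \textit{one lens}, as the classical theory of precipitates assumes. In the plane this is always true, and the lens has an elliptic profile. In space it is true on an open set of data that includes isotropic media with tetragonal misfit. It is false in general: in certain anisotropic media, stacks beat every single lens by an arbitrarily large factor in the second-order term. We also find the scaling of this term for every misfit in a three-dimensional isotropic medium. The proofs remove the bulk energy in Fourier space and compare the remainder with the energies of random oblique projections of the inclusion.
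\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
When a new phase precipitates coherently inside a crystal, the mismatch of the two lattices stores elastic energy. Small precipitates are compact because interfacial energy dominates. Large ones often form thin plates along particular planes, called \textit{habit planes}. The classical theory finds these planes by minimizing the bulk elastic energy. It then computes the proportions of the precipitate under the assumption that it is a single thin plate or lens \cite{Kha,Chr}. We examine this assumption in a model which places no restriction on the geometry.

\subsection{The elastic isoperimetric problem}
Let $d\geq2$. The \textit{elastic moduli} $\CC$ define a positive definite quadratic form $|e|_\CC^2=\CC e:e$ on $\RR^{d\times d}_{sym}$, which is the same in both phases. The stress-free strain is zero in the matrix and equals the \textit{misfit} $a\in\RR^{d\times d}_{sym}$ in the inclusion $\Omega\subset\RR^d$. We set
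\begin{equation}
\cE(\Omega):=\Per(\Omega)+E_{el}(\Omega),\qquad
E_{el}(\Omega):=\inf_{v\in H^1(\RR^d;\RR^d)}\int_{\RR^d}|\nabla^{sym}v-\chi_\Omega a|_\CC^2\,dx,
\end{equation}
and we study
\[
E(V):=\inf\{\cE(\Omega):|\Omega|=V\}\qquad\text{as }V\to\infty .
\]
The misfit is \textit{compatible} if $a=b\odot\xi$ for some $b,\xi\in\RR^d$, and \textit{incompatible} otherwise. Throughout,
\[
\alpha:=\frac{2d-2}{2d-1}.
\]
Kn\"upfer and Kohn \cite{KK} determined $E(V)$ up to constant factors. For large $V$, it is of order $V^\alpha$ for compatible misfits $a\neq0$ and of order $V$ for incompatible ones. In the incompatible case, such an estimate does not see the interfacial energy. Two questions therefore remain:
\begin{quote}
\textit{What is the term that follows the bulk energy? Is a large optimal inclusion a single lens, and if so, which one?}
\end{quote}

\subsection{The bulk energy}
Our starting point is the method of Piemontese-Fischer \cite{PF} for incompatible two-well problems in bounded domains. One subtracts from the Fourier symbol of the elastic energy its minimum. The remainder is nonnegative and behaves like the energy of a compatible problem.

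\begin{definition}[Corrected symbol]
For $\xi\in\RR^d\setminus\{0\}$, let
\[
m(\xi):=\min_{b\in\RR^d}|a-b\odot\xi|_\CC^2,\qquad h:=\min m,\qquad p(\xi):=m(\xi)-h .
\]
The elements of $S:=\{\xi\in S^{d-1}:p(\xi)=0\}$ are called habit normals. For a finite signed measure $\mu$ on $\RR^d$, we write
\[
I(\mu):=(2\pi)^{-d}\int_{\RR^d}p(\xi)\,|\hat\mu(\xi)|^2\,d\xi .
\]
\end{definition}

In the language of \cite{PF}, $h$ is the compatibility quantifier and $S$ is the set of optimal lamination directions. As in \cite{Kha,Koh,PF}, the energy splits exactly.

\begin{proposition}\label{prop:split}
For every set $\Omega$ of finite measure, $E_{el}(\Omega)=h|\Omega|+I(\chi_\Omega)$.
\end{proposition}

We call $\CC$ \textit{isotropic} if $|e|_\CC^2=|e|^2+\frac{\nu}{1-2\nu}(\tr e)^2$ with a Poisson ratio $\nu\in(-1,\frac12)$. Our first result gives the order of the corrected energy.

\begin{theorem}[Scaling of the corrected energy]\label{thm:scaling}
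The following holds for $V\geq2$.
\begin{enumerate}
\item (Plates) If some hyperplane through the origin is disjoint from $S$, for instance if $S$ is finite, then $E(V)-hV\sim V^\alpha$.
\item (Isotropic media) Let $d=3$ and let $\CC$ be isotropic. If $a$ has a double eigenvalue $a_1$ and a simple eigenvalue $a_3$, put $y:=(a_3+\nu a_1)/(a_3-a_1)$. Then
\[
E(V)-hV\sim\begin{cases}
V^{2/3}&\text{if $a$ is a multiple of the identity},\\
V^{5/7}&\text{if $a$ has exactly two distinct eigenvalues and }y=0,\\
V^{5/7}(\log V)^{1/7}&\text{if $a$ has exactly two distinct eigenvalues and }y<0,\\
V^{4/5}&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The first line of (ii) is classical, and the third reduces to a theorem of Kn\"upfer and Nolte \cite{KN}.

\subsection{The second-order term and the optimal shape}
We write $x=(x',x_d)$ and $q(\xi):=|\xi'|^2/|\xi|^2$. The sharp results concern data with one nondegenerate habit plane. This means that, after a rotation,
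\begin{equation}\label{H}\tag{H}
cq\leq p\leq Cq\qquad\text{for some constants }c,C>0 .
\end{equation}
Equivalently, the minimum of $m$ on the sphere is nondegenerate and unique up to sign. This is an open condition on $(\CC,a)$.

\begin{definition}[Stacks of plates]
A profile is a nonnegative function $t\in L^1\cap H^{1/2}(\RR^{d-1})$. A stack is a measure $\mu=\sum_{j=1}^N t_j\otimes\delta_{z_j}$ with profiles $t_j$ and distinct heights $z_j\in\RR$. Its area and its energy are
\[
A(\mu):=\sum_j|\{t_j>0\}|,\qquad F(\mu):=2A(\mu)+I(\mu).
\]
We denote by $\gamma$ the infimum of $F$ over stacks of mass one, and by $\gamma_1$ the infimum over those with $N=1$. A profile $t$ of mass one is optimal if $F(t\otimes\delta_0)=\gamma_1$.
\end{definition}

For a single plate, $I(t\otimes\delta_z)=J(t)$, where
\begin{equation}\label{eq:J}
J(t):=(2\pi)^{-d}\int_{\RR^{d-1}}K(\xi')|\hat t(\xi')|^2\,d\xi',\qquad K(\xi'):=\int_\RR p(\xi',\tau)\,d\tau .
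\end{equation}
Under \eqref{H}, the function $K$ is even, one-homogeneous and comparable to $|\xi'|$. The single-lens ansatz predicts $E(V)\approx hV+\gamma_1V^\alpha$.

We call a sequence of sets $\Omega_V$ with $|\Omega_V|=V\to\infty$ \textit{asymptotically optimal} if $\cE(\Omega_V)=E(V)+o(V^\alpha)$. We denote by $\mu_V$ the uniform probability density on $V^{-2/(2d-1)}\Omega_V$.

\begin{theorem}[Second-order expansion]\label{thm:expansion}
Assume \eqref{H}.
\begin{enumerate}
\item (Energy) We have $0<\gamma<\infty$ and
\[
E(V)=hV+\gamma V^\alpha+o(V^\alpha)\qquad\text{as }V\to\infty .
\]
\item (Habit plane) Let $\Omega_V$ be asymptotically optimal, with unit normal $n$. Then the average of $|n\cdot e_d|$ over the reduced boundary of $\Omega_V$ tends to one. After translations, a subsequence of $\mu_V$ converges narrowly to a probability measure.
\end{enumerate}
\end{theorem}

Plates at a distance comparable to their diameter interact at order $V^\alpha$, and the interaction has no sign. Whether $\gamma=\gamma_1$ is thus a genuine question. The following condition allows us to answer it.

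\begin{definition}[Projection property]
Data satisfying \eqref{H} have the projection property if there is a probability density $w$ on $\RR^{d-1}$ with
\begin{equation}\label{P}\tag{P}
\hat w(\xi')=\frac1{K(\xi')}\int_\RR p(\xi',\tau)e^{-i\tau}\,d\tau\qquad\forall\xi'\neq0 .
\end{equation}
\end{definition}

\begin{theorem}[Optimality of a single lens]\label{thm:lens}
Assume \eqref{H} and \eqref{P}. Then $\gamma=\gamma_1$, and every asymptotically optimal sequence has the following properties.
\begin{enumerate}
\item (One plate) After translations and along a subsequence, there is an optimal profile $t$ such that $\mu_V\to t\otimes\delta_0$ narrowly. The rescaled thickness $\int\mu_V(\cdot,x_d)\,dx_d$ converges to $t$ in $L^1(\RR^{d-1})$.
\item (Ellipsoidal profile) Suppose that $K(\xi')=2\pi\kappa|\xi'|$ for a constant $\kappa$, which is automatic if $d=2$. Then the optimal profile is unique up to translation, and it is a multiple of $(R^2-|x'|^2)_+^{1/2}$. In particular,
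\begin{equation}\label{eq:explicit}
R=\Big(\frac\kappa\pi\Big)^{1/3},\ \ \gamma_1=6R\quad\text{if }d=2,\qquad
R=\Big(\frac{9\kappa}{16\pi}\Big)^{1/5},\ \ \gamma_1=\frac{10\pi}3R^2\quad\text{if }d=3 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proposition}[Data with the projection property]\label{prop:examples}\leavevmode
\begin{enumerate}
\item If $d=2$, then \eqref{H} implies \eqref{P}. If $\CC$ is isotropic and $a=\diag(a_1,a_2)$ with $0<a_1<a_2$, then \eqref{H} holds and
\[
h=\frac{a_1^2}{1-\nu},\qquad \kappa=\frac{(a_2-a_1)(3a_1+a_2)}{4(1-\nu)} .
\]
\item Let $d=3$, let $\CC$ be isotropic and let $a=\diag(a_1,a_1,a_3)$ with $0<a_1<a_3$. Then \eqref{H} and \eqref{P} hold, $K$ is radial, and
\[
h=\frac{2(1+\nu)a_1^2}{1-\nu},\qquad \kappa=\frac{(a_3-a_1)\big((3+4\nu)a_1+a_3\big)}{4(1-\nu)} .
\]
Conditions \eqref{H} and \eqref{P} also hold, after a rotation, for all moduli and misfits close to these data.
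\end{enumerate}
\end{proposition}

Up to rotations and the sign of $a$, part (i) covers all incompatible misfits in an isotropic plane except the multiples of the identity. For those, $p=0$ and the disc is optimal. In space, some assumption beyond \eqref{H} is needed.

\begin{theorem}[Failure of the single-lens picture]\label{thm:stack}
Let $d=3$ and $a=\diag(1,1,2)$. There are moduli $\CC_\eta$, $\eta\in(0,1)$, invariant under rotations about $e_3$, such that \eqref{H} holds and
\[
\gamma/\gamma_1\to0\qquad\text{as }\eta\to0 .
\]
For small $\eta$, no narrow limit of the translated densities $\mu_V$ of an asymptotically optimal sequence is carried by a plane.
\end{theorem}

If there are several habit planes, as for a shear, we obtain only the scaling in Theorem~\ref{thm:scaling}. If \eqref{H} holds and \eqref{P} fails, we do not identify the optimal stacks.

\subsection{Relation to the literature}
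The elastic energy of ellipsoids goes back to Eshelby \cite{Esh}, and the theory of habit planes is presented in \cite{Kha}. The rigorous work on nucleation in \cite{KK,KKO,RT,AKKR} gives scaling laws without prefactors. For scaling laws in bounded domains, we refer to \cite{RRTT,PF,CM}. The closest sharp result known to us is due to Kn\"upfer and Stantejsky \cite{KS}. Building on \cite{KN}, they treat isolated magnetic domains, whose symbol is $\xi_1^2/|\xi|^2$, and find the limit shape in two and three dimensions. The planar case of Theorem~\ref{thm:lens} extends their planar shape result to all elastic symbols satisfying \eqref{H}. In space, magnetic domains are needles, so the competition between plates does not arise there.

Besides the splitting of \cite{PF}, we borrow the following ideas. The combination of a perimeter bound at high frequencies with the vanishing order of $p$ at low frequencies is taken from \cite{RRTT,PF}. Projections gain half a derivative on average, as is well known for the X-ray transform \cite{Nat}. Carrillo and Shu \cite{CS} identified minimizers of anisotropic interaction energies by writing them as averages over projections. Averaging over projections onto a grid goes back to \cite{FF}, and our compactness argument is of the type introduced in \cite{Lio}.

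\subsection{Outline of the article}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:bulk} removes the bulk energy. Lower bounds are derived in Section~\ref{sec:lower}. The matching constructions in Section~\ref{sec:upper} complete the proofs of Theorems~\ref{thm:scaling} and~\ref{thm:expansion}. Section~\ref{sec:shape} proves Theorems~\ref{thm:lens} and~\ref{thm:stack}, and Appendix~\ref{sec:app} proves Proposition~\ref{prop:examples}.

\section{Notation}\label{sec:notation}
\begin{itemize}
\item Positive constants $c,C$ may depend on $d$, $\CC$, $a$ and on an assumed energy bound. We write $f\sim g$ if $cg\leq f\leq Cg$.
\item We use $\hat\mu(\xi)=\int e^{-i\xi\cdot x}\,d\mu(x)$ and identify densities with measures. Vague convergence is tested with $C_c$, and narrow convergence with bounded continuous functions.
\item On $\RR^{d-1}$, we put $[t]^2:=\int|\xi'||\hat t|^2\,d\xi'$. This is a constant multiple of $\iint|t(x')-t(y')|^2|x'-y'|^{-d}\,dx'dy'$.
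\item For $s\in\RR^{d-1}$, the \textit{oblique projection} is $\pi_s(x):=x'+x_ds$. Images of measures are written $\pi_s\mu$, so that
\begin{equation}\label{eq:slice}
\widehat{\pi_s\mu}(\xi')=\hat\mu(\xi',s\cdot\xi').
\end{equation}
\item We set $P_d(\omega):=|\partial_d\chi_\omega|(\RR^d)\leq\Per(\omega)$. One-dimensional sections of sets of finite perimeter are treated as in \cite[Section~3.11]{AFP}.
\end{itemize}

\section{Removal of the bulk energy}\label{sec:bulk}
\subsection{Splitting and rescaling}
Define the acoustic tensor by $b\cdot\mathbb A(\xi)b=|b\odot\xi|_\CC^2$. It is positive definite for $\xi\ne0$, and
\begin{equation}\label{eq:m}
m(\xi)=|a|_\CC^2-(\CC a)\xi\cdot\mathbb A(\xi)^{-1}(\CC a)\xi .
\end{equation}
Thus $p$ is smooth, even and zero-homogeneous. By Taylor's theorem, $p\leq Cq$ whenever $e_d\in S$.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
The $L^2$-closure of the symmetrized gradients consists of the real fields whose Fourier transform lies in the complexification of $\{b\odot\xi:b\in\RR^d\}$ for almost every $\xi$. Minimizing at each frequency gives $E_{el}(\Omega)=(2\pi)^{-d}\int m|\hat\chi_\Omega|^2$. By Plancherel's theorem, the constant $h$ contributes $h|\Omega|$.
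\end{proof}

If $\mu^r$ is the image of $\mu$ under $x\mapsto rx$, then
\begin{equation}\label{eq:dilation}
I(\mu^r)=r^{-d}I(\mu),\qquad A(\mu^r)=r^{d-1}A(\mu),
\end{equation}
where the second identity is for stacks. Normalizing the mass and taking $r=M^{-2/(2d-1)}$, we obtain
\begin{equation}\label{eq:mass}
F(\mu)\geq\gamma M^\alpha\qquad\text{for every stack $\mu$ of mass }M .
\end{equation}
Given $|\Omega|=V$, set $\eps:=V^{-1/(2d-1)}$ and $\omega:=\eps^2\Omega$. Then $|\omega|=\eps$ and
\begin{equation}\label{eq:rescaled}
\cE(\Omega)-hV=V^\alpha F_\eps(\omega),\qquad F_\eps(\omega):=\Per(\omega)+I(\eps^{-1}\chi_\omega).
\end{equation}
For sets $\omega_\eps$ of volume $\eps$, we write $\mu_\eps:=\eps^{-1}\chi_{\omega_\eps}$. This is the density called $\mu_V$ in the introduction.

\subsection{The isotropic symbol}
Let $\CC$ be isotropic, let $|\xi|=1$, and let $a_\xi$ be the restriction of the bilinear form $a$ to $\xi^\perp$. The matrices $a-b\odot\xi$ are exactly those with restriction $a_\xi$. Optimizing their other entries yields
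\begin{equation}\label{eq:iso}
m(\xi)=|a_\xi|^2+\frac\nu{1-\nu}(\tr a_\xi)^2 .
\end{equation}
For $d=3$ and $a=\diag(a_1,a_1,a_3)$, the eigenvalues of $a_\xi$ are $a_1$ and $a_3-(a_3-a_1)\xi_3^2$. Hence
\begin{equation}\label{eq:tetra}
m(\xi)=(1+\nu)a_1^2+\frac1{1-\nu}\big(a_3+\nu a_1-(a_3-a_1)\xi_3^2\big)^2 .
\end{equation}

\section{Lower bounds for the corrected energy}\label{sec:lower}
We first estimate projections of the inclusion, which gives the order of the energy. For the sharp constant, we cut space into thin horizontal layers and project each layer onto its base. This turns the inclusion into a stack, whose area is controlled in Section~\ref{sec:boxes} and whose elastic energy is controlled in Section~\ref{sec:flat}.

\subsection{Oblique projections}
\begin{lemma}\label{lem:xray}
Let $r>0$ and suppose that $p(\xi)>0$ for all $\xi\neq0$ with $|\xi_d|\leq r|\xi'|$. Then every finite measure $\mu$ satisfies
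\[
\int_{|s|<r}[\pi_s\mu]^2\,ds\leq C_rI(\mu).
\]
Moreover, $|\{\pi_s\chi_\omega>0\}|\leq\frac12\sqrt{1+|s|^2}\,\Per(\omega)$ for every $s$ and every set $\omega$ of finite measure.
\end{lemma}
\begin{proof}
The image of Lebesgue measure on $\{|s|<r\}$ under $s\mapsto s\cdot\xi'$ has density at most $C_r/|\xi'|$ and is supported in $[-r|\xi'|,r|\xi'|]$. By \eqref{eq:slice}, the integral is at most $C_r\int_{|\xi_d|\leq r|\xi'|}|\hat\mu|^2\,d\xi$. On this cone $p$ is bounded below.

For the second claim, consider lines in the direction $(-s,1)$. On almost every such line that meets $\omega$ in positive measure, $\chi_\omega$ has at least two jumps. Integrating over the lines gives the estimate.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $t$ be a profile of mass one with $|\{t>0\}|\leq A$.
\begin{enumerate}
\item We have $[t]^2\geq cA^{-d/(d-1)}$.
\item For every $r>0$, there is a union $U$ of at most $2Ar^{1-d}$ cubes of side $r$ such that $\int_{U^c}t\leq C(Ar)^{1/2}[t]$.
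\end{enumerate}
\end{lemma}
\begin{proof}
Since $|\hat t|\leq1$, we have $A^{-1}\leq\|t\|_2^2\leq CR^{d-1}+CR^{-1}[t]^2$ for all $R>0$. The choice $R=cA^{-1/(d-1)}$ with small $c$ gives (i).

For (ii), take a grid of side $r$ and let $U$ consist of the cubes in which $\{t>0\}$ fills more than half of the volume. Every other cube $Q$ satisfies
\[
\int_Qt^2\leq Cr\int_Q\int_Q\frac{|t(x')-t(y')|^2}{|x'-y'|^d}\,dx'dy' .
\]
We sum over these cubes and apply the Cauchy--Schwarz inequality on $\{t>0\}$.
\end{proof}

If $S\cap e_d^\perp=\emptyset$, then Lemma~\ref{lem:xray} applies for some small $r$. Choosing a slope with $[\pi_s\mu_\eps]^2\leq CI(\mu_\eps)$ and using Lemma~\ref{lem:profile}\,(i), we arrive at
\begin{equation}\label{eq:rough}
I(\mu_\eps)\geq c\Per(\omega_\eps)^{-d/(d-1)},\qquad\text{and hence}\qquad F_\eps(\omega_\eps)\geq c .
\end{equation}

\subsection{Approximation by horizontal boxes}\label{sec:boxes}
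The area bound in Lemma~\ref{lem:xray} loses the factor $\sqrt{1+|s|^2}$. The next lemma removes this loss for sets of low energy.

\begin{lemma}\label{lem:boxes}
Assume \eqref{H}. Let $|\omega|=\eps\leq1$ and $F_\eps(\omega)\leq C_0$. There is a finite disjoint union $\tilde\omega$ of boxes $Q_k\times Z_k$, with cubes $Q_k\subset\RR^{d-1}$ of side $\ell:=\eps^{3/4}$ and bounded intervals $Z_k$, such that
\[
|\omega\triangle\tilde\omega|\leq C\eps^{13/12},\qquad 2\sum_k|Q_k|\leq P_d(\omega)+C\eps^{1/12}.
\]
\end{lemma}
\begin{proof}
\Step{1: Horizontal translations}
Let $\chi=\chi_\omega$. Averaging $\|\chi(\cdot+y)-\chi\|_2^2\leq|y|\Per(\omega)$ over $|y|\leq1/R$ gives $\int_{|\xi|\geq R}|\hat\chi|^2\leq C/R$. If $y\perp e_d$ and $|\xi|\leq R$, then $|e^{iy\cdot\xi}-1|^2\leq|y|^2R^2q(\xi)$. Since $\int q|\hat\chi|^2\leq C\eps^2$, the choice $R=(|y|\eps)^{-2/3}$ yields
\begin{equation}\label{eq:translate}
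\|\chi(\cdot+y)-\chi\|_1=\|\chi(\cdot+y)-\chi\|_2^2\leq C\big(|y|^2R^2\eps^2+R^{-1}\big)\leq C(|y|\eps)^{2/3}.
\end{equation}

\Step{2: Sampling}
For almost every $x'$, the section $\omega_{x'}=\{x_d:(x',x_d)\in\omega\}$ is, up to a null set, a union of $N(x')$ bounded intervals, and $2\int N=P_d(\omega)$. Let $Q=[0,\ell)^{d-1}$. For $y'\in Q$, define
\[
\omega^{y'}:=\bigcup_{g\in\ell\ZZ^{d-1}}(g+Q)\times\omega_{g+y'} .
\]
By \eqref{eq:translate}, the average of $|\omega\triangle\omega^{y'}|$ over $y'\in Q$ is at most $C(\ell\eps)^{2/3}=C\eps^{7/6}$. The average of $2|Q|\sum_gN(g+y')$ equals $P_d(\omega)$. Hence some $y'$ satisfies
\[
2|Q|\sum_gN(g+y')+\eps^{-13/12}|\omega\triangle\omega^{y'}|\leq P_d(\omega)+C\eps^{1/12},
\]
and we take $\tilde\omega=\omega^{y'}$.
\end{proof}

For a cube $Q$ of side $\ell$ and an interval $Z$, we have
\begin{equation}\label{eq:shadow}
|\pi_s(Q\times Z)|\leq|Q|+C|s|\,|Q\times Z|/\ell .
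\end{equation}
Summed over the boxes of $\tilde\omega$, the last term is at most $C|s|\eps^{1/4}$.

We also record a semicontinuity property. If $0\leq f_\eps\to f$ in $L^1(U)$ and $\int_{U\setminus D_\eps}f_\eps\to0$, then
\begin{equation}\label{eq:lsc}
|U\cap\{f>0\}|\leq\liminf_{\eps\to0}|U\cap D_\eps| .
\end{equation}
Indeed, $\beta|U\cap\{f>\beta\}\setminus D_\eps|\leq\int_{U\setminus D_\eps}f\to0$ for every $\beta>0$.

\begin{lemma}\label{lem:limitproj}
Assume \eqref{H}. Let $\eps\to0$ along a sequence with $F_\eps(\omega_\eps)\leq C_0$, $\Per(\omega_\eps)\to P$ and $\mu_\eps\to\mu$ narrowly. Then $I(\mu)\leq\liminf I(\mu_\eps)$. For almost every $s\in\RR^{d-1}$, the projection $\pi_s\mu$ is a profile with $2|\{\pi_s\mu>0\}|\leq P$.
\end{lemma}
\begin{proof}
The first claim follows from Fatou's lemma, because $\hat\mu_\eps\to\hat\mu$ pointwise. Lemma~\ref{lem:xray} applies for every $r$. Thus, again by Fatou's lemma, for almost every $s$ a subsequence of $\pi_s\mu_\eps$ is bounded in $H^{1/2}$. It converges to $\pi_s\mu$ in $L^1_{loc}$ by the Rellich theorem. We apply \eqref{eq:lsc} on large balls with $D_\eps=\pi_s(\tilde\omega_\eps)$ and conclude by Lemma~\ref{lem:boxes} and \eqref{eq:shadow}.
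\end{proof}

\subsection{Random flattening}\label{sec:flat}
Fix a layer thickness $\lambda\in(0,1]$. Given an offset $z\in(0,\lambda)$ and a slope $|s|<1$, let $z_j:=z+j\lambda$ for $j\in\ZZ$, and define
\[
T(x):=\big(x'+(x_d-z_j)s,\,z_j\big)\qquad\text{if }z_j\leq x_d<z_{j+1}.
\]
The image of a measure $\mu$ has the form $T\mu=\sum_jt_j\otimes\delta_{z_j}$. We write $\langle\cdot\rangle$ for the uniform average over $(z,s)$.

\begin{lemma}[Flattening]\label{lem:flat}
Assume \eqref{H}. Let $\mu\geq0$ have finite mass $M$ and $I(\mu)<\infty$.
\begin{enumerate}
\item We have $\big\langle\sum_j\|t_j\|_{H^{1/2}}^2\big\rangle\leq C_\lambda(M^2+I(\mu))$.
\item We have $\langle I(T\mu)\rangle\leq CI(\mu)$ with $C$ independent of $\lambda$, and $\langle I(T\mu)\rangle\to I(\mu)$ as $\lambda\to0$.
\item For almost every $(z,s)$, we have $2A(T\mu)+I(T\mu)\geq\gamma M^\alpha$, where $A(T\mu):=\sum_j|\{t_j>0\}|$.
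\end{enumerate}
\end{lemma}
\begin{proof}
\Step{1: The averaged symbol}
For fixed $\xi'$ and $s$, we have $\hat t_j(\xi')=G(z_j)$, where
\[
G(y):=\int\chi_{[0,\lambda)}(x_d-y)\,e^{-i\xi'\cdot(x'+(x_d-y)s)}\,d\mu(x).
\]
The function $G$ is bounded and integrable. With $\sigma(r):=\sin^2(r/2)/(r/2)^2$, Fubini's theorem gives
\[
|\hat G(\xi_d)|^2=\lambda^2\sigma\big(\lambda(\xi_d-s\cdot\xi')\big)|\hat\mu(\xi)|^2 .
\]
Introduce
\[
\bar\sigma(\xi):=\fint_{|s|<1}\sigma(\xi_d-s\cdot\xi')\,ds,\qquad \bar p(\xi):=\sum_{l\in\ZZ}p(\xi+2\pi le_d).
\]
The average of $\sum_j|G(z_j)|^2$ over $z$ is $\lambda^{-1}\|G\|_2^2$. Plancherel's theorem therefore yields
\begin{equation}\label{eq:avg1}
\Big\langle\sum_j|\hat t_j(\xi')|^2\Big\rangle=\frac\lambda{2\pi}\int_\RR\bar\sigma(\lambda\xi)|\hat\mu(\xi)|^2\,d\xi_d .
\end{equation}
Next, $\widehat{T\mu}(\xi)=\sum_jG(z_j)e^{-i\xi_dz_j}$ is a $\lambda$-periodic function of $z$ with Fourier coefficients $\lambda^{-1}\hat G(\xi_d+2\pi l/\lambda)$. We apply Parseval's identity in $z$, integrate against $p$, and shift $\xi_d$ in each summand. This gives
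\begin{equation}\label{eq:avg2}
\langle I(T\mu)\rangle=(2\pi)^{-d}\int_{\RR^d}\bar\sigma(\lambda\xi)\,\bar p(\lambda\xi)\,|\hat\mu(\xi)|^2\,d\xi .
\end{equation}

\Step{2: Estimates for the symbol}
Write $k=|\xi'|$. We claim that
\begin{equation}\label{eq:symbol}
\bar p\leq C(1+k),\qquad k\bar\sigma\leq Cq\ \text{ for }k\geq1,\qquad \bar\sigma\bar p\leq Cq .
\end{equation}
The first bound follows from $\bar p\leq C\sum_lk^2/(k^2+(\xi_d+2\pi l)^2)$.

Let $k\geq1$. The law of $s\cdot\xi'$ is supported in $[-k,k]$ and has density at most $C/k$. Since $\sigma(r)\leq C/(1+r^2)$, we get $\bar\sigma\leq C/k$ for all $\xi_d$, and $\bar\sigma\leq C/\xi_d^2$ for $|\xi_d|\geq2k$. This proves the second bound, and also the third for $k\geq1$.

Let $0<k<1$ and $\varrho:=\dist(\xi_d,2\pi\ZZ)$. Then $\bar p\leq Ck^2/(k^2+\varrho^2)$. If $|\xi_d|\leq\pi$, the right-hand side is $Cq$, and $\bar\sigma\leq1$. If $|\xi_d|>\pi$, then $\bar\sigma\leq C(\varrho+k)^2/\xi_d^2$, so that $\bar\sigma\bar p\leq Ck^2/\xi_d^2\leq Cq$. Hence \eqref{eq:symbol} holds.

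\Step{3: Conclusion}
For $|\xi'|\leq1/\lambda$, we use $\sum_j|\hat t_j|^2\leq M^2$. For $|\xi'|>1/\lambda$, we use \eqref{eq:avg1}, the second bound in \eqref{eq:symbol} and $q\leq Cp$. Together these give (i).

For fixed $\xi\neq0$, we have $\bar\sigma(\lambda\xi)\to1$ and $\bar p(\lambda\xi)\to p(\xi)$ as $\lambda\to0$. Thus (ii) follows from \eqref{eq:avg2}, \eqref{eq:symbol} and dominated convergence.

Finally, Parseval's identity on a period in $\xi_d$ and the first bound in \eqref{eq:symbol} show that
\[
I\Big(\sum_{|j|>N}t_j\otimes\delta_{z_j}\Big)\leq C_\lambda\sum_{|j|>N}\|t_j\|_{H^{1/2}}^2 .
\]
By (i), this tends to zero as $N\to\infty$ for almost every $(z,s)$. As $I^{1/2}$ is a seminorm, (iii) follows from \eqref{eq:mass} for the truncated stacks.
\end{proof}

\subsection{The sharp lower bound}
\begin{proposition}\label{prop:lower}
Assume \eqref{H}. Let $\eps\to0$ along a sequence with $F_\eps(\omega_\eps)\leq C_0$. Along a subsequence, there are at most countably many sequences $x^i_\eps\in\ZZ^d$ and measures $\mu^i$ of mass $M_i$ such that $\mu_\eps(\cdot+x^i_\eps)\to\mu^i$ vaguely,
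\[
\sum_iM_i=1\qquad\text{and}\qquad\gamma\sum_iM_i^\alpha\leq\lim_{\eps\to0}\big(P_d(\omega_\eps)+I(\mu_\eps)\big).
\]
\end{proposition}
\begin{proof}
We may assume that $P_d(\omega_\eps)\to P$ and that $I(\mu_\eps)$ converges.

\Step{1: Concentration}
By Lemma~\ref{lem:xray}, for each $\eps$ there are slopes $|s|<1$ and $2<|s'|<3$ such that $\pi_s\mu_\eps$ and $\pi_{s'}\mu_\eps$ are bounded in $H^{1/2}$ and are positive on sets of bounded measure. The intersection of the preimages of two unit cubes under $\pi_s$ and $\pi_{s'}$ has bounded diameter. Lemma~\ref{lem:profile}\,(ii) thus shows that for every $\beta>0$ there is $N_\beta$, independent of $\eps$, such that $N_\beta$ unit lattice cubes carry $\mu_\eps$-mass at least $1-\beta$.

For each $\eps$, list unit lattice cubes in order of decreasing mass. Along a diagonal subsequence, the difference of the positions of any two entries of the list is eventually constant or diverges. Call two entries equivalent in the first case, and let $x^i_\eps$ be the position of one entry from each class. Then $|x^i_\eps-x^{i'}_\eps|\to\infty$ for $i\neq i'$. Passing to a further subsequence, we obtain vague limits $\mu^i$. The divergence of the positions gives $\sum M_i\leq1$. Upper semicontinuity of mass on compact sets, applied to the first $N_\beta$ cubes, gives $\sum M_i\geq1-\beta$ for all $\beta$.

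\Step{2: Elastic energy}
Put $g_\eps=\sqrt p\,\hat\mu_\eps$ and $g^i=\sqrt p\,\hat\mu^i$. The functions $e^{i\xi\cdot x^i_\eps}\hat\mu_\eps$ converge weakly-$*$ in $L^\infty$ to $\hat\mu^i$, and $g_\eps$ is bounded in $L^2$. Hence $e^{i\xi\cdot x^i_\eps}g_\eps\rightharpoonup g^i$ in $L^2$. By the Riemann--Lebesgue lemma, the functions $e^{-i\xi\cdot x^i_\eps}g^i$ are asymptotically orthogonal. Expanding $\|g_\eps-\sum_{i\leq N}e^{-i\xi\cdot x^i_\eps}g^i\|_2^2\geq0$ and letting $N\to\infty$, we find
\begin{equation}\label{eq:bessel}
\sum_iI(\mu^i)\leq\lim_{\eps\to0}I(\mu_\eps).
\end{equation}

\Step{3: Area}
Let $1/\lambda$ be an integer, so that $T$ commutes with translations in $\ZZ^d$. We claim that
\begin{equation}\label{eq:area}
2\sum_iA(T\mu^i)\leq P\qquad\text{for almost every }(z,s).
\end{equation}
Let $\tilde\omega_\eps=\bigcup_kQ_k\times Z_k$ be given by Lemma~\ref{lem:boxes}. Let $n_k$ be the number of heights $z_j$ in the interior of $Z_k$, and put $X_\eps:=\sum_kn_k|Q_k|$. Then $\langle X_\eps\rangle=|\tilde\omega_\eps|/\lambda\leq C\eps/\lambda$. The $k$-th box is cut into $n_k+1$ pieces, so \eqref{eq:shadow} shows that $D_\eps:=T(\tilde\omega_\eps)$ satisfies
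\[
2\cH^{d-1}(D_\eps)\leq P_d(\omega_\eps)+2X_\eps+C\eps^{1/12},\qquad T\mu_\eps(\RR^d\setminus D_\eps)\leq C\eps^{1/12}.
\]
Write $T\mu_\eps=\sum_jt_j^\eps\otimes\delta_{z_j}$. By Lemma~\ref{lem:flat}\,(i) and Fatou's lemma, for almost every $(z,s)$ there is a subsequence along which $\sum_j\|t^\eps_j\|_{H^{1/2}}^2+X_\eps/\eps$ is bounded. Excluding countably many $z$, we may also assume that no $\mu^i$ charges a plane $\{x_d=z_j\}$.

The map $T$ is continuous off these planes and moves points by at most $2\lambda$. Therefore $T\mu_\eps(\cdot+x^i_\eps)\to T\mu^i$ vaguely. By the Rellich theorem, the densities converge in $L^1_{loc}$ on each plane. Now fix a ball $B\subset\RR^d$ and finitely many indices $i$. The balls $B+x^i_\eps$ are eventually disjoint. Applying \eqref{eq:lsc} in each of them and summing, we see that the total area of these $T\mu^i$ inside $B$ is at most $P/2$. Exhausting $\RR^d$ and the index set proves \eqref{eq:area}.

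\Step{4: Passage to thin layers}
Lemma~\ref{lem:flat}\,(iii) and \eqref{eq:area} give, after averaging,
\[
\gamma\sum_iM_i^\alpha\leq P+\sum_i\langle I(T\mu^i)\rangle .
\]
By Lemma~\ref{lem:flat}\,(ii) and dominated convergence, the last sum tends to $\sum_iI(\mu^i)$ as $\lambda\to0$. The assertion follows from \eqref{eq:bessel}.
\end{proof}

\section{Upper bounds for the corrected energy}\label{sec:upper}
\subsection{Thickening a stack}
\begin{proposition}\label{prop:upper}
Suppose that $e_d\in S$, and let $\mu$ be a stack of mass one with $F(\mu)<\infty$. There are sets $\omega_\eps$ of volume $\eps$ such that
\[
\limsup_{\eps\to0}F_\eps(\omega_\eps)\leq F(\mu)\qquad\text{and}\qquad\pi_0\mu_\eps\to\pi_0\mu\ \text{ in }L^1 .
\]
Moreover, $\inf_{|\omega|=\eps}F_\eps(\omega)\leq C$ for all $\eps\leq1$.
\end{proposition}
\begin{proof}
\Step{1: Regularization}
Let $t$ be a profile and let $\rho_r$ be a standard mollifier. Set
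\[
t^r:=(t*\rho_r-\beta_r)_+,\qquad\beta_r:=r+\|t*\rho_r-t\|_2^{1/2}.
\]
This function is Lipschitz and has compact support. Chebyshev's inequality gives $|\{t^r>0\}\setminus\{t>0\}|\leq\|t*\rho_r-t\|_2\to0$ as $r\to0$. Since $|t^r-t|\leq|t*\rho_r-t|+\min\{t,\beta_r\}$, we have $t^r\to t$ in $L^1\cap L^2$. As $[t^r]\leq[t]$, it follows that $[t^r-t]\to0$.

Because $p\leq Cq$, we have $J\leq C[\cdot]^2$. After normalizing the mass, a diagonal argument therefore reduces the claim to stacks with compactly supported Lipschitz profiles.

\Step{2: Construction}
For such a stack, let
\[
\omega_\eps:=\bigcup_j\{x:0<x_d-z_j<\eps t_j(x')\}.
\]
For small $\eps$ the pieces are disjoint. Then $|\omega_\eps|=\eps$, $\pi_0\mu_\eps=\pi_0\mu$ and
\[
\Per(\omega_\eps)\leq\sum_j\int_{\{t_j>0\}}\Big(1+\sqrt{1+\eps^2|\nabla t_j|^2}\Big)dx'\leq2A(\mu)+C\eps .
\]
Furthermore, $\mu_\eps-\mu=\partial_du$ with
\[
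u(x):=-\sum_j\Big(t_j(x')-\frac{x_d-z_j}\eps\Big)_+\chi_{\{x_d>z_j\}} .
\]
Since $\xi_d^2\,p(\xi)\leq C|\xi'|^2$, we obtain
\[
I(\mu_\eps-\mu)\leq C\|\nabla_{x'}u\|_2^2=C\eps\sum_j\int t_j|\nabla t_j|^2\,dx'\to0 .
\]
This proves the first claim. For a single plate, the same estimates hold for all $\eps\leq1$ and prove the second.
\end{proof}

\subsection{Proofs of the energy estimates}
\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Part (i) follows from \eqref{eq:rescaled}, \eqref{eq:rough} and Proposition~\ref{prop:upper}, each used in suitable coordinates. We turn to (ii), where we may assume that $a$ is diagonal.

\Step{1: Balls and plates}
If $a$ is a multiple of the identity, then $p=0$ by \eqref{eq:iso}, and the isoperimetric inequality gives the result.

Suppose that the eigenvalues $a_i$ are distinct. For $|\xi|=1$, put $X=\sum a_i\xi_i^2$ and $Y=\sum a_i^2\xi_i^2$. Then \eqref{eq:iso} reads
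\[
m=|a|^2-2Y+X^2+\frac\nu{1-\nu}(\tr a-X)^2 .
\]
The pair $(X,Y)$ ranges over a triangle, and the right-hand side is $-2Y$ plus a strictly convex function of $X$. Hence the minimizing pair is unique. It determines the numbers $\xi_i^2$ through a Vandermonde system, so $S$ is finite and (i) applies.

If $a=\diag(a_1,a_1,a_3)$ with $a_1\neq a_3$, then \eqref{eq:tetra} shows that $m$ is a constant plus a positive multiple of $(\xi_3^2-y)^2$. For $y>0$, the set $S$ misses $e_3^\perp$, and (i) applies again.

\Step{2: Needles with $y<0$}
Here $p\sim\xi_3^2/|\xi|^2$. The claim follows from the result of \cite{KN} that, in $\RR^3$ and for $V\geq2$,
\[
\inf_{|\Omega|=V}\Big(\Per(\Omega)+\int\frac{\xi_3^2}{|\xi|^2}|\hat\chi_\Omega|^2\,d\xi\Big)\sim V^{5/7}(\log V)^{1/7}.
\]

\Step{3: Needles with $y=0$}
Here $p=c\,\xi_3^4/|\xi|^4$. Let $\Omega$ be the spheroid of volume $V$ whose horizontal semi-axes are $\varrho:=V^{-1/7}$ times the vertical one. Then $\Per(\Omega)\leq CV^{5/7}$. A linear change of variables gives
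\[
I(\chi_\Omega)=V\fint_{S^2}p(\theta',\varrho\theta_3)\,d\theta\leq CV\fint_{S^2}\min\{1,\varrho^4|\theta'|^{-4}\}\,d\theta\leq CV\varrho^2=CV^{5/7}.
\]
Conversely, let $\Omega$ be any set of volume $V$ and finite perimeter, and let $f_\theta(r)$ be the area of $\Omega\cap\{x\cdot\theta=r\}$. In polar coordinates, $I(\chi_\Omega)=c\int_{S^2}p(\theta)\|f_\theta'\|_2^2\,d\theta$. Hence some $f=f_\theta$ satisfies $\|f'\|_2^2\leq CI(\chi_\Omega)$.

The planar isoperimetric inequality and the coarea formula give $\int\sqrt f\leq C\Per(\Omega)$. With $M=\max f$, we deduce $V\leq C\sqrt M\Per(\Omega)$. Also, $f\geq M/2$ on an interval of length $M^2/(4\|f'\|_2^2)$, so that $M^{5/2}\leq C\Per(\Omega)I(\chi_\Omega)$. Altogether, $V^5\leq C\Per(\Omega)^6I(\chi_\Omega)$, which implies $\Per(\Omega)+I(\chi_\Omega)\geq cV^{5/7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Clearly $\gamma<\infty$. Proposition~\ref{prop:upper} gives $\limsup_{\eps\to0}\inf F_\eps\leq\gamma$, and then $\gamma>0$ by \eqref{eq:rough}. Since $\alpha<1$, the masses in Proposition~\ref{prop:lower} satisfy $\sum M_i^\alpha\geq1$, with equality only if one of them equals one. Thus $\liminf_{\eps\to0}\inf F_\eps\geq\gamma$, and (i) follows from \eqref{eq:rescaled}.

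For an asymptotically optimal sequence, $F_\eps(\omega_\eps)\to\gamma$. Applied to any subsequence, Proposition~\ref{prop:lower} now forces $M_i=1$ for some $i$ and $\Per(\omega_\eps)-P_d(\omega_\eps)\to0$. The first fact turns vague into narrow convergence. The second gives the claim on the normals, since $\Per(\omega_\eps)\geq c$ by \eqref{eq:rough}.
\end{proof}

\section{One plate or several}\label{sec:shape}
\subsection{The optimal single plate}
\begin{lemma}\label{lem:ellipsoid}
If $K(\xi')=2\pi\kappa|\xi'|$ with $\kappa>0$, then there is exactly one optimal profile up to translation. It is a multiple of $(R^2-|x'|^2)_+^{1/2}$, and $R,\gamma_1$ are given by \eqref{eq:explicit} for $d=2,3$.
\end{lemma}
\begin{proof}
We use two known facts. Symmetric decreasing rearrangement does not increase $[t]$, and it lowers $[t]$ strictly unless $t$ is a translate of a symmetric decreasing function \cite[Theorem~A.1]{FS}. Moreover, by \cite{Get}, $(-\Delta)^{1/2}(R^2-|x'|^2)_+^{1/2}$ equals a constant $c_d$ in the ball $B_R\subset\RR^{d-1}$, where $c_2=1$ and $c_3=\pi/2$.

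By the first fact, it suffices to consider profiles with $\{t>0\}=B_R$. Let $b_n$ be the volume of the unit ball of $\RR^n$. The profile $t_R:=2b_d^{-1}R^{-d}(R^2-|x'|^2)_+^{1/2}$ has mass one. We have $J(t)=\kappa\|(-\Delta)^{1/4}t\|_2^2$, so the second fact shows that $t_R$ is $J$-orthogonal to every $H^{1/2}$ function of mean zero supported in $\overline{B_R}$. Consequently, for $t$ of mass one,
\[
F(t\otimes\delta_0)=2b_{d-1}R^{d-1}+\frac{2\kappa c_d}{b_dR^d}+J(t-t_R).
\]
The right-hand side is minimal for $t=t_R$ and exactly one $R$. For $d=2$ we minimize $4R+2\kappa/(\pi R^2)$, and for $d=3$ we minimize $2\pi R^2+3\kappa/(4R^3)$. This gives \eqref{eq:explicit}.
\end{proof}

\subsection{Averaging over projections}
\begin{proof}[Proof of Theorem~\ref{thm:lens}]
\Step{1: The energy as an average}
Evaluate \eqref{P} at $r\xi'$ for $r\neq0$. As $p$ is even and zero-homogeneous, the result says that the image of $w$ under $s\mapsto s\cdot\xi'$ has the density $p(\xi',\cdot)/K(\xi')$. In particular, $w$ has unbounded support. By \eqref{eq:slice} and \eqref{eq:J}, every finite measure satisfies
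\begin{equation}\label{eq:average}
I(\mu)=\int J(\pi_s\mu)\,w(s)\,ds .
\end{equation}
If $\mu$ is a stack of mass one, then $\pi_s\mu=\sum_jt_j(\cdot-z_js)$ is a profile of mass one with $|\{\pi_s\mu>0\}|\leq A(\mu)$. Thus $2A(\mu)+J(\pi_s\mu)\geq\gamma_1$ for all $s$. Integrating against $w$ shows that $\gamma=\gamma_1$.

\Step{2: The projections of a limit are optimal}
Let $F_\eps(\omega_\eps)\to\gamma$. By Theorem~\ref{thm:expansion}, we may assume that $\mu_\eps\to\mu$ narrowly and that $\Per(\omega_\eps)\to P$. Lemma~\ref{lem:limitproj} and \eqref{eq:average} give
\[
\gamma_1\leq\int F(\pi_s\mu\otimes\delta_0)\,w(s)\,ds\leq P+I(\mu)\leq P+\lim_{\eps\to0}I(\mu_\eps)=\gamma_1 .
\]
Hence $\pi_s\mu$ is an optimal profile for $w$-almost every $s$, and $I(\mu_\eps)\to I(\mu)$.

\Step{3: The limit is flat}
For every $\beta>0$ there is $L$ such that each optimal profile has mass at least $1-\beta$ in some ball of radius $L$. Otherwise, there are optimal profiles $t_k$ with mass less than $1-\beta$ in every ball of radius $k$. Proposition~\ref{prop:upper} then provides $\eps_k\to0$ and sets with $F_{\eps_k}\leq\gamma+1/k$ whose densities have mass at most $1-\beta/2$ in every ball of radius $k$. This contradicts Theorem~\ref{thm:expansion}\,(ii).

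By Step 2, it follows that for $w$-almost every $s$,
\[
(\mu\otimes\mu)\big\{(x,y):|x'-y'+(x_d-y_d)s|\leq2L\big\}\geq(1-\beta)^2 .
\]
Letting $|s|\to\infty$ along such slopes, and then $\beta\to0$, we find $(\mu\otimes\mu)\{x_d=y_d\}=1$. After a translation, $\mu=t\otimes\delta_0$. As $t=\pi_s\mu$ for all $s$, the profile $t$ is optimal.

\Step{4: Convergence of the thickness}
The functions $\sqrt p\,\hat\mu_\eps$ converge weakly in $L^2$ and their norms converge, so $I(\mu_\eps-\mu)\to0$. Take $\phi\in C_c^\infty(\RR;[0,1])$ with $\phi(0)=1$ and put $f_\eps:=\pi_0(\phi(x_d)\mu_\eps)$. Then
\[
(\hat f_\eps-\hat t)(\xi')=\frac1{2\pi}\int\hat\phi(-\xi_d)\,(\hat\mu_\eps-\hat\mu)(\xi)\,d\xi_d .
\]
For $|\xi'|\geq1$ we have $1/q\leq1+\xi_d^2$, so the squared modulus of the left-hand side is at most $C\int q|\hat\mu_\eps-\hat\mu|^2\,d\xi_d$. For $|\xi'|\leq1$, we use dominated convergence. Hence $f_\eps\to t$ in $L^2$. These functions are nonnegative and their masses converge, so they also converge in $L^1$. Finally, $\|\pi_0\mu_\eps-f_\eps\|_1=\int(1-\phi(x_d))\,d\mu_\eps\to0$.

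This proves (i), and (ii) is Lemma~\ref{lem:ellipsoid}.
\end{proof}

\subsection{A medium that favors stacks}
We choose moduli for which $p$ concentrates on the cone $|\xi_3|=|\xi'|$. We then build stacks whose Fourier transform nearly vanishes there.

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
\Step{1: The moduli}
For $\sigma\in\RR^{3\times3}_{sym}$ with upper left $2\times2$ block $\sigma'$, define
\[
\CC_\eta^{-1}\sigma:\sigma:=|\sigma'-\sigma_{33}\,\mathrm{Id}_2|^2+\eta^2|\sigma e_3|^2 .
\]
This form is positive definite and invariant under rotations about $e_3$. By duality,
\[
m(\xi)=\max\{2\sigma:a-\CC_\eta^{-1}\sigma:\sigma\ \mid\ \sigma\xi=0\}.
\]
Let $\xi=(1,0,\tau)$ and $v=(\tau,0,-1)$. The admissible stresses are $\sigma=X\,v\otimes v+(X+Y)\,e_2\otimes e_2+2Z\,v\odot e_2$ with $X,Y,Z\in\RR$. They satisfy
\[
\sigma:a=(\tau^2+3)X+Y,\qquad \CC_\eta^{-1}\sigma:\sigma=D_\eta(\tau)X^2+Y^2+(2\tau^2+\eta^2)Z^2,
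\]
where $D_\eta(\tau):=(\tau^2-1)^2+\eta^2(1+\tau^2)$. Thus $m=1+(\tau^2+3)^2/D_\eta$. It follows that $h=2$ and
\[
p(\xi)=p_\eta\Big(\frac{\xi_3}{|\xi'|}\Big),\qquad p_\eta(\tau):=\frac{(8-\eta^2)(1+\tau^2)}{D_\eta(\tau)} .
\]
In particular, \eqref{H} holds and $K$ is radial with $2\pi\kappa=\int p_\eta$. As $\eta\to0$, we have $\kappa\to\infty$, while the integral of $p_\eta$ outside any neighborhood of $\pm1$ stays bounded. Therefore
\begin{equation}\label{eq:concentrate}
\frac{p_\eta}{2\pi\kappa}\to\frac12(\delta_{-1}+\delta_1)\quad\text{narrowly}.
\end{equation}

\Step{2: Reduction to the cone}
Let $\mu$ be a stack of mass one with smooth, compactly supported profiles. The function
\[
\Phi(\tau):=\int_{\RR^2}|\xi'|\,\big|\hat\mu(\xi',\tau|\xi'|)\big|^2\,d\xi'
\]
is even, bounded and continuous, and $I(\mu)=(2\pi)^{-3}\int p_\eta\Phi\,d\tau$. By \eqref{eq:concentrate}, $I(\mu)/\kappa\to(2\pi)^{-2}\Phi(1)$. Optimizing the dilation in \eqref{eq:dilation} gives $\gamma\leq CA(\mu)^{3/5}I(\mu)^{2/5}$, whereas $\gamma_1=c\kappa^{2/5}$ by Lemma~\ref{lem:ellipsoid}. Here $c$ and $C$ are absolute constants. We conclude that
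\begin{equation}\label{eq:ratio}
\limsup_{\eta\to0}\frac\gamma{\gamma_1}\leq CA(\mu)^{3/5}\Phi(1)^{2/5}.
\end{equation}

\Step{3: The stack}
Let $\rho$ be a radial mollifier on $\RR^2$. Let $t$ be the convolution of $\rho$ with the image under $\pi_0$ of the uniform probability measure on the sphere $\{|x|=\frac12\}\subset\RR^3$. Then $t$ is a smooth, compactly supported profile of mass one. With $r=|\xi'|$,
\[
\hat t(\xi')=\frac{\sin(r/2)}{r/2}\,\hat\rho(r).
\]
For an integer $N\geq1$, set
\[
\mu:=\sum_{|j|<N}\frac{N-|j|}{N^2}\,t\otimes\delta_j,\qquad\text{so that}\qquad
\hat\mu(\xi)=\hat t(\xi')\,\frac{\sin^2(N\xi_3/2)}{N^2\sin^2(\xi_3/2)} .
\]
This stack has mass one and $A(\mu)\leq CN$. On the cone, the zeros of $\hat t$ damp every peak of the second factor except the one at the origin. Indeed,
\[
\Phi(1)=\frac{8\pi}{N^4}\int_0^\infty|\hat\rho(r)|^2\,\frac{\sin^4(Nr/2)}{\sin^2(r/2)}\,dr\leq\frac C{N^3},
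\]
because $\hat\rho$ decays rapidly and $\sin^2(Nr/2)/\sin^2(r/2)$ has integral $2\pi N$ over each period. The right-hand side of \eqref{eq:ratio} is thus at most $CN^{-3/5}$. Since $N$ is arbitrary, $\gamma/\gamma_1\to0$.

\Step{4: Limits are not planar}
Let $\eta$ be so small that $\gamma<\gamma_1$. Suppose that a narrow limit $\mu$ of an asymptotically optimal sequence is carried by a plane with normal $n$. Then $|\hat\mu|$ is invariant under translations along $n$, and it is close to one near the origin. As $I(\mu)<\infty$, this forces $p(n)=0$, so the plane is horizontal. All projections $\pi_s\mu$ are then translates of one another. By Lemma~\ref{lem:limitproj}, $\mu$ is a single plate with $F(\mu)\leq\gamma<\gamma_1$, which is impossible.
\end{proof}

\appendix
\section{Verification of the projection property}\label{sec:app}
We use the following identities for $r\geq0$:
\begin{equation}\label{eq:residues}
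\int_\RR\frac{e^{-ir\tau}}{1+\tau^2}\,d\tau=\pi e^{-r},\qquad\int_\RR\frac{e^{-ir\tau}}{(1+\tau^2)^2}\,d\tau=\frac\pi2(1+r)e^{-r}.
\end{equation}
Let $\varphi(\xi')$ denote the right-hand side of \eqref{P}. In polar coordinates $\xi'=r\theta$,
\begin{equation}\label{eq:phi}
\varphi(r\theta)=\frac1{K(\theta)}\int_\RR p(\theta,\tau)e^{-ir\tau}\,d\tau .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\Step{1: The plane}
If $d=2$, then $w(s):=p(1,s)/K(1)$ satisfies \eqref{P}, since $p$ is even and zero-homogeneous. In the isotropic case, \eqref{eq:iso} gives
\[
m=\frac{\big(a_1+(a_2-a_1)q\big)^2}{1-\nu}.
\]
Hence \eqref{H} holds, and the values of $h$ and $\kappa$ follow from \eqref{eq:residues} with $r=0$.

\Step{2: Tetragonal misfits}
By \eqref{eq:tetra}, $h$ has the stated value and
\[
p=k_1q+k_2q^2,\qquad k_1:=\frac{2(1+\nu)a_1(a_3-a_1)}{1-\nu}>0,\qquad k_2:=\frac{(a_3-a_1)^2}{1-\nu}.
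\]
Thus \eqref{H} holds and $\kappa=k_1/2+k_2/4$. With $\beta:=k_2/(2k_1+k_2)\in(0,1)$, formulas \eqref{eq:residues} and \eqref{eq:phi} yield $\varphi=(1-\beta)e^{-r}+\beta(1+r)e^{-r}$. This is the Fourier transform of the probability density
\[
w_0(s):=\frac{1-\beta}{2\pi}(1+|s|^2)^{-3/2}+\frac{3\beta}{2\pi}(1+|s|^2)^{-5/2}\geq c(1+|s|)^{-3}.
\]

\Step{3: Nearby data}
For nearby data, $m$ still has a nondegenerate minimum which is unique up to sign. A small rotation moves it to $e_3$, and then \eqref{H} holds.

By \eqref{eq:m}, $p(\theta,\cdot)$ is a rational function of order $O(\tau^{-2})$ at infinity. Its poles are among the six zeros of $\det\mathbb A(\theta,\cdot)$. For isotropic moduli these zeros are $\pm i$, so for nearby moduli they lie within distance $\frac14$ of $\pm i$. The integral in \eqref{eq:phi} can therefore be moved to the circle $|\tau+i|=\frac12$. On this circle $|e^{-ir\tau}|\leq e^{-r/2}$, and $p(\theta,\tau)$ depends smoothly on $\theta$ and on the data.

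Let $\psi:=\varphi-\hat w_0$ and fix $\delta>0$. If the data are close enough to those of Step 2, all derivatives of $\psi$ in $(r,\theta)$ up to order five are bounded by $\delta e^{-r/2}$. Since $\psi=0$ at $r=0$, it follows that
\[
|\nabla^j\psi(\xi')|\leq C\delta\,|\xi'|^{1-j}e^{-|\xi'|/4}\qquad\text{for }0\leq j\leq4 .
\]
Decompose $\psi$ smoothly into pieces supported where $|\xi'|\sim2^l$, $l\in\ZZ$, and integrate by parts four times. The inverse Fourier transform then satisfies
\[
|\check\psi(s)|\leq C\delta\sum_{l\in\ZZ}2^{3l}e^{-c2^l}(1+2^l|s|)^{-4}\leq C\delta(1+|s|)^{-3}.
\]
It is real, because $\psi(-\xi')=\overline{\psi(\xi')}$. For small $\delta$, the function $w:=w_0+\check\psi$ is thus nonnegative and integrable. It satisfies $\hat w=\varphi$ and $\int w=1$, which is \eqref{P}.
\end{proof}

\end{document}
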